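# Exponential-algebraic closedness over zero sets of exponential polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zilber has conjectured that every free and rotund subvariety of $\mathbb C^n\times(\mathbb C^\times)^n$ meets the graph of the exponential map in a Zariski dense set. We prove this for varieties obtained from a nondegenerate system of exponential polynomials, in any number of variables, by adjoining exponentials of arbitrary algebraic functions. If the frequencies of the system are real, the new exponents may also depend on its exponentials. A Nullstellensatz for exponential polynomials follows. We construct many solutions using Stokes' theorem on a tropical variety, and we show by point counting that few of them satisfy a further relation. The conjecture in full generality is not proved here.

## 0. Introduction

Ritt [Ri] showed that if one exponential sum divides another as an entire function, then the quotient is again an exponential sum. This fails for nonlinear exponents. The function $e^{2\pi i x^2}-1$ vanishes at all zeros of $e^{2\pi i x}-1$, although the two exponentials are algebraically independent. A conjecture of Zilber predicts, in every dimension, when such coincidences cannot occur.

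Let $G^n=\mathbb C^n\times(\mathbb C^\times)^n$, with coordinates $(z,w)$. Points of the form $(z,e^z)$ are called *exponential points*. A subspace $\Lambda\subseteq\mathbb Q^n$ of dimension $r$ gives a homomorphism $\pi_\Lambda:G^n\to G^r$. For a variety $V\subseteq G^n$, put
$$\delta_V(\Lambda):=\dim\pi_\Lambda(V)-\dim\Lambda .$$
Then $V$ is *rotund* if $\delta_V\ge0$. It is *free* if neither $\langle\chi,z\rangle$ nor $w^\chi$ is constant on $V$ for any nonzero $\chi\in\mathbb Z^n$. The *exponential-algebraic closedness conjecture* [Zi2] says that exponential points are Zariski dense in every free and rotund variety. By Bays and Kirby [BK], it implies that the complex exponential field is quasiminimal.

Three known cases are close to ours; see [AG] for a survey. Brownawell and Masser [BM] treat varieties which dominate $\mathbb C^n$ (see also [AKM]). Gallinaro [Ga], extending work of Zilber [Zi1], treats products $L\times W$ with $L$ linear. Mantova and Masser [MM] treat varieties whose projection to $\mathbb C^n$ is a curve.

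We consider the following class. A *linear system of rank $d$* is a variety $Y\subseteq G^m$ of dimension $m$ whose projection to $\mathbb C^m$ is dense in a $d$-dimensional affine subspace $b+L$. We call $Y$ *nondegenerate* if, at some smooth point, the projection to $b+L$ is a submersion and the tangent space of its fibre is complementary to $L$. Here we use the coordinates $dw_j/w_j$. Such a $Y$ describes exponential polynomials in $d$ variables with polynomial coefficients and linear exponents. For $d$ equations, nondegeneracy holds if the Jacobian formed by differentiating only the exponentials is not identically zero on $Y$.

**Theorem 0.1.** *Let $V\subseteq G^n$ be a free variety of dimension $n$. Suppose that, for some $1\le m\le n$, the closure $Y$ of its projection to $G^m$ is a nondegenerate linear system of rank $d$. Assume one of the following:*

*(a) $z_{m+1},\dots,z_n$ are algebraic over $\mathbb C(z_1,\dots,z_m)$ on $V$;*

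*(b) $L$ is defined over $\mathbb R$, and $z_{m+1},\dots,z_n$ are algebraic over $\mathbb C(Y)$.*

*Then exponential points are Zariski dense in $V$. More precisely, for every proper closed $Z\subset V$ there is $c>0$ such that, for all large $R$, the set $V\setminus Z$ contains at least $cR^d$ exponential points with $|z_1|,\dots,|z_m|\le R$.*

The variety $V$ is automatically rotund. For $m=n$, the theorem allows the polynomial coefficients of [BM] and the irrational frequencies of [Ga] at the same time. Our main concern is the case $m<n$, in which coincidences like the one above must be excluded. Zariski density in case (a) with $d=1$ falls under [MM]. Case (b) includes iterated exponentials.

For example, consider the system
$$e^{x_j}+x_{j+1}e^{\sqrt2\,x_{j+1}}=1\qquad(j\in\mathbb Z/3).$$
With $u_j=e^{x_j}$, the relevant Jacobian is $u_1u_2u_3+2\sqrt2\prod_j(1-u_j)$. By Theorem 0.1(b), no nonzero polynomial in
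$$x_1,\ x_2,\ x_3,\ e^{x_1},\ e^{x_2},\ e^{x_3},\ e^{x_1x_2x_3},\ \exp(x_1e^{x_2})$$
vanishes at all solutions.

Let $\mathcal E$ be the ring of finite sums $\sum q_je^{Q_j}$ with $q_j,Q_j\in\mathbb C[x_1,\dots,x_d]$. We obtain the following Nullstellensatz.

**Corollary 0.2.** *Let $Y$ be a free nondegenerate linear system. Parametrize $b+L$ by $z=Ax+b$ with $x\in\mathbb C^d$. Let $I\subseteq\mathcal E$ be the ideal generated by the functions $P(x,e^{Ax+b})$, where $P\in\mathbb C[x,w^{\pm1}]$ vanishes on $Y$. Then every $f\in\mathcal E$ which vanishes at the common zeros of $I$ belongs to $I$.*

In Section 1, we find a totally real cone in $\mathbb C^d$ along which $Y$ has a nondegenerate limit. In Section 2, we construct about $R^d$ solutions of size $R$ near this cone. This step uses Gallinaro's theorem. In Section 3, we follow the strategy of Pila and Zannier [PZ] to show that exponential points on an overdetermined variety have few distinct multiplicative parts. In Section 4, we compare the two estimates.

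**Notation and terminology.** Varieties are irreducible and defined over $\mathbb C$. Open and closed subsets of varieties refer to the Zariski topology. For $\Lambda\subseteq\mathbb Q^n$, we fix a basis $(\chi_i)$ of $\Lambda\cap\mathbb Z^n$ and write
$$z^\Lambda=(\langle\chi_i,z\rangle)_i,\qquad w^\Lambda=(w^{\chi_i})_i,\qquad\pi_\Lambda=(z^\Lambda,w^\Lambda).$$
We put $\operatorname{Log}w=(\log|w_j|)_j$ and $\mathbf 1=(1,\dots,1)\in\mathbb R^d$. A real subspace $N$ of $\mathbb C^d$ is *totally real* if $N\cap iN=0$. The facts we need from tropical geometry are collected in Appendix A.

## 1. A totally real cone

In this section, we pull back the tropical variety of $Y$ to $\mathbb C^d$ and show that the result has a cell which is unbounded in $d$ directions. We treat balanced complexes as closed polyhedral currents, as in [MZ] and [GK, §§2–3]. The positive measure which appears is a variant of Kazarnovskii's density [Ka].

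**1.1.** Let $Y$ be a nondegenerate linear system of rank $d\ge1$. Choose an injective linear map $A:\mathbb C^d\to\mathbb C^m$ with image $L$. Using $z=Ax+b$, we regard $Y$ as a subvariety of $\mathbb C^d\times(\mathbb C^\times)^m$. For tropicalization, we intersect it with the torus $\mathbb T=(\mathbb C^\times)^{d+m}$.

Let $\lambda$ be the pull-back to $\mathbb C^m$ of a nonzero constant form of top degree on $\mathbb C^m/L$. Nondegeneracy means that the invariant $m$-form
$$\Theta:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}\wedge\lambda\Bigl(\frac{dw}{w}\Bigr)$$
does not vanish identically on $Y$. We also view $\Theta$ as an alternating form on $\mathbb C^{d+m}$.

**Lemma 1.2.** *Let $Y'\subseteq\mathbb T$ be a variety of dimension $m$. Then $\Theta|_{Y'}\ne0$ if and only if $\Theta$ is nonzero on the span of some $m$-dimensional cone of $\operatorname{Trop}(Y')$.*

*Proof.* Compactify a smooth dense open subset $U$ of $Y'$ by a simple normal crossing divisor. Each boundary component gives a vector in $\mathbb Z^{d+m}$, formed by the pole orders of the coordinates. The cones spanned by the vectors of components with a common point cover exactly $\operatorname{Trop}(Y')$. The form $\Theta$ has logarithmic poles. At a point where $m$ components meet, its residue is, up to sign, its value on their vectors. It remains to show that $\Theta|_U=0$ if all these residues vanish.

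We use the mixed Hodge structure on $H^m(U)$ [De]. If the residues vanish, the class of $\Theta|_U$ lies in $W_{2m-1}$. It also lies in the image of $H^m(\mathbb T)$, which is pure of weight $2m$. By strictness, the class is zero. Since logarithmic $m$-forms inject into $H^m(U,\mathbb C)$, we get $\Theta|_U=0$. ∎

**1.3.** Let $\Sigma$ be a rational fan with support $\operatorname{Trop}(Y)$ and weights $m_\sigma>0$. Orient each maximal cone $\sigma$, and let $u_\sigma$ be the positive generator of the top exterior power of its lattice. Put
$$a_\sigma:=\det\bigl(u_\sigma\wedge(0,Ae_1)\wedge\dots\wedge(0,Ae_d)\bigr)\in\mathbb C .$$
We call $\sigma$ *good* if $a_\sigma\ne0$. This is equivalent to $\Theta(u_\sigma)\neq0$, so good cones exist by Lemma 1.2. Since $a_\sigma$ is linear in $u_\sigma$, the balancing condition shows that $\sum_\sigma m_\sigma a_\sigma[\sigma]$ is a cycle.

For $v\in\mathbb R^{d+m}$, let
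$$Q_\sigma(v):=\{x\in\mathbb C^d\mid v+(0,\operatorname{Re}Ax)\in\sigma\}.$$
Suppose that $\sigma$ is good. Choose integral coordinates on $\mathbb R^{d+m}/\operatorname{span}\sigma$ whose determinant is $\det(u_\sigma\wedge\cdot)$. Applied to $(0,Ax)$, they give complex coordinates $y_1,\dots,y_d$ on $\mathbb C^d$ with
$$dy_1\wedge\dots\wedge dy_d=a_\sigma\,dx,\qquad dx:=dx_1\wedge\dots\wedge dx_d.$$
The polyhedron $Q_\sigma(v)$ lies in a translate of the totally real $d$-plane $N_\sigma:=\{\operatorname{Re}y=0\}$. We orient it by $\operatorname{Im}y$. Then
$$i^{-d}a_\sigma\,dx\ \text{ is a positive volume form on }Q_\sigma(v).\tag{1.3.1}$$

For generic $v$, the map $x\mapsto v+(0,\operatorname{Re}Ax)$ is transversal to all cones. Our orientations agree with the pull-back orientations up to a sign independent of $\sigma$. Hence
$$C_v:=\sum_{\sigma\text{ good}}m_\sigma a_\sigma[Q_\sigma(v)]$$
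is a polyhedral $d$-cycle in $\mathbb C^d$.

**Proposition 1.4.** *There is a good cone $\sigma$ such that $Q_\sigma(\mathbf 1,0)$ is nonempty and its recession cone has dimension $d$.*

*Proof.* Fix a smooth function $\psi\ge0$ on $\mathbb C^d$ with compact support and $\psi(0)>0$. For generic $v$, put
$$\mu(v):=\lim_{R\to\infty}(iR)^{-d}\int_{C_v}\psi(x/R)\,dx .$$
By (1.3.1), we have $\mu(v)>0$ exactly when some nonempty cell of $C_v$ has a $d$-dimensional recession cone.

*First step: $\mu(v)$ does not depend on $v$.* Moving $v$ to $v'$ along a generic polygonal path gives a polyhedral $(d+1)$-chain with boundary $C_{v'}-C_v$. Each of its cells lies within bounded distance of some $N_\sigma$. Its volume in a ball of radius $R$ is therefore $O(R^d)$. Since $d(\psi(x/R))=O(1/R)$, Stokes' theorem shows that the two integrals differ by $O(R^{d-1})$.

*Second step: $\mu>0$.* Choose $v$ generic and close to a relative interior point of a good cone. Then $C_v\ne0$. Suppose that the largest dimension $k$ of a recession cone of its cells is less than $d$. Let $E$ be the span of such a cone, and let $r$ be a generic point of that cone.

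Translate $C_v$ by $-sr$ and let $s\to\infty$. Cells whose recession cone does not contain $r$ leave every compact set. For every other cell $Q$, the recession cone spans $E$ and has $r$ in its relative interior. Thus $Q-sr$ tends to $Q+E$, which is compact modulo $E$.

The limit cycle is therefore $E\times C'$, where $C'$ is a compact cycle of dimension $d-k>0$ in a complement of $E$. Contracting $dx$ with a basis of $E$ gives a constant, hence exact, form. Its integral over $C'$ is zero. By (1.3.1), all cells contribute positive multiples of the same nonzero number. This is a contradiction.

*Third step.* Take generic $v_j\to(\mathbf 1,0)$. After passing to a subsequence, one good cone $\sigma$ has all $Q_\sigma(v_j)$ nonempty, with a $d$-dimensional recession cone. This recession cone is $Q_\sigma(0)$. The set of $v$ with $Q_\sigma(v)\ne\emptyset$ is the closed polyhedral cone $\sigma+(0\times\operatorname{Re}L)$. Hence it contains $(\mathbf 1,0)$. ∎

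## 2. Zeros of exponential polynomials

In this section, we construct solutions near the cone from Proposition 1.4. The combination of Kronecker's theorem with an open mapping argument comes from [Zi1] and [Ga].

**2.1.** We use the following theorem of Gallinaro [Ga, Theorem 8.8]. If $L\subseteq\mathbb C^m$ is a linear subspace, $W\subseteq(\mathbb C^\times)^m$ is a variety, and $L\times W$ is free and rotund, then $L\times W$ contains an exponential point.

Limits of $Y$ need not be free, so we first derive a version without that hypothesis.

**Lemma 2.2.** *Let $W\subseteq(\mathbb C^\times)^m$ be a variety. Let $U\subseteq W$ be a nonempty smooth open subset on which the tangent space of $W$ is complementary to $L$. For every $b\in\mathbb C^m$, there are $w\in U$ and $u\in L$ with $\operatorname{Log}w=\operatorname{Re}(u+b)$.*

*Proof.* Translating $W$, we may assume $b=0$. We use induction on $m$, the case $m=0$ being trivial.

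Suppose that a primitive character $\chi$ vanishes on $L$. Then $w^\chi$ is a submersion on $U$, so it takes a value of modulus one. Translate a component of this fibre into $\ker\chi$ by an element of the compact torus, and apply the induction hypothesis there.

Suppose that $w^\chi$ is constant on $W$ for a primitive $\chi$. Then $\chi$ does not vanish on $L$. A translation by an element of $\exp(L)$ moves $W$ into $\ker\chi$. Apply the induction hypothesis with $L\cap\ker\chi$.

In the remaining case, $L\times W$ is free and $\dim W>0$. Choose a nonzero regular function $h$ on $W$ which vanishes on $W\setminus U$ and has at least one zero. Let $W'\subseteq(\mathbb C^\times)^{m+1}$ be its graph over $\{h\ne0\}$. Then $(L\times\mathbb C)\times W'$ is free, because no nonzero power of $h$ is a constant times a monomial. It is rotund, because the tangent spaces of its two factors are complementary. Now apply 2.1. ∎

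**Proposition 2.3.** *Let $Y$ be as in 1.1, and assume that no nonzero $\chi\in\mathbb Z^m$ vanishes on $L$. Let $H\subset Y$ be a proper closed subset, and let $p\in\mathbb C[x]$ be nonzero. There are a totally real $d$-plane $N$, constants $c,C>0$ and, for all large $R$, sets $S_R\subset\mathbb C^d$ with the following properties.*

*(i) $S_R$ has at least $cR^d$ elements. They have norm at most $CR$, have mutual distance at least $1$, and lie within distance $C$ of one translate of $N$.*

*(ii) For $x\in S_R$ and $w=e^{Ax+b}$, we have $(x,w)\in Y\setminus H$ and $|p(x)|\ge c$.*

*(iii) If $A$ is real, then also $|w_j|^{\pm1}\le R^B$ and $\operatorname{dist}((x,w),H)\ge R^{-B}$. The exponent $B$ does not depend on $H$.*

*Proof.* Choose $\Sigma$ as in A.2 and $\sigma$ as in Proposition 1.4. Put $Q=Q_\sigma(\mathbf 1,0)$ and $N=N_\sigma$. The recession cone $\rho$ of $Q$ spans $N$.

Fix $x_0$ in the relative interior of $Q$. Let $\tau$ be the face of $\sigma$ whose relative interior contains $(\mathbf 1,\operatorname{Re}Ax_0)$. Then all of $Q$ maps into $\tau$, and so
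$$(0,\operatorname{Re}Ay)\in\tau\qquad\text{for }y\in\rho.\tag{2.3.1}$$
Put $\tau':=\{v\in\mathbb R^m\mid(0,v)\in\operatorname{span}\tau\}$, and let $K:=\exp(i\tau')$. This is a compact torus.

*First step: a point of the limit.* By A.2 and Lemma 1.2, the initial degeneration $Y_\tau$ has a component on which $\Theta\ne0$. Let $Y'$ be the dense open subset of this component where the reduced $Y_\tau$ is smooth, $\Theta$ is nonzero, and $H_\tau$ is avoided. Then $Y'$ dominates $\mathbb C^d$.

The cone $\rho$ is Zariski dense in $\mathbb C^d$. We may therefore choose $\xi_0$ in its relative interior such that $\xi_0$ lies in the image of $Y'$ and the leading form of $p$ does not vanish at $\xi_0$. Apply Lemma 2.2 to a component of the fibre over $\xi_0$. We obtain
$$(\xi_0,w_0)\in Y',\qquad w_0=\zeta_0e^{Au_0+b},\qquad u_0\in\mathbb C^d,\quad\zeta_0\in(S^1)^m.$$
Since $\Theta\neq0$ at this point, $(\xi_0,w_0,u_0)$ is an isolated zero of
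$$F:Y_\tau\times\mathbb C^d\to\mathbb C^{d+m},\qquad(\xi,w,u)\mapsto(\xi-\xi_0,\ w-\zeta_0e^{Au+b}).$$
Fix a closed ball $\mathbb B\subset\mathbb T\times\mathbb C^d$ around it, of radius less than $1$. We take it so small that it contains no other zero and is disjoint from $H_\tau\times\mathbb C^d$.

*Second step: lifting.* Let $y\in N$, with $y/R$ close to $\xi_0$, and let $\kappa\in K$. Put
$$x_*:=(\log R)x_0+y,\qquad g:=(R\mathbf 1,\ \kappa e^{\operatorname{Re}Ax_*}),\qquad\zeta:=\kappa^{-1}e^{i\operatorname{Im}Ax_*}.$$
Then $g$ belongs to the torus $\mathbb T_\tau$. By (2.3.1), the point $\operatorname{Log}g$ lies in $\tau$, and its distance from the relative boundary tends to infinity with $R$. Consider
$$\tilde F:g^{-1}Y\times\mathbb C^d\to\mathbb C^{d+m},\qquad(\xi,w,u)\mapsto\Bigl(\xi-\frac{x_*+u}{R},\ w-\zeta e^{Au+b}\Bigr).$$
We claim that $\tilde F$ has a zero in $\mathbb B$ whenever $R$ is large and $(y/R,\zeta)$ lies in a small fixed neighbourhood of $(\xi_0,\zeta_0)$.

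It suffices to check this along sequences with $R\to\infty$ and $(y/R,\zeta)\to(\xi_0,\zeta_0)$. By A.3, there is $\eta>0$ such that eventually $|\tilde F|\ge\eta$ on $\partial\mathbb B$, while $|\tilde F|<\eta$ at some interior point. Hence $\tilde F$ maps the nonempty analytic set $\{|\tilde F|<\eta\}\cap\mathbb B$ properly to the ball of radius $\eta$. The fibres are compact analytic subsets of affine space, so they are finite. The source has pure dimension $d+m$. By Remmert's theorem, the map is surjective. This proves the claim.

A zero $(\xi,w,u)$ gives $x:=x_*+u$ with
$$(x,e^{Ax+b})=g\cdot(\xi,w)\in Y.$$
By A.3, the distance from $(\xi,w)$ to $g^{-1}H$ is bounded below for large $R$. Moreover, $x/R$ is close to $\xi_0$. This gives (ii).

*Third step: counting.* The homomorphism
$$N\to(S^1)^m/K,\qquad y\mapsto e^{i\operatorname{Im}Ay}$$
has dense image. Indeed, suppose that a character $\chi$ is trivial on $K$ and on this image. Then it vanishes on $\operatorname{Im}AN$, and also on $\operatorname{Re}AN$ by (2.3.1). As $N$ spans $\mathbb C^d$, it vanishes on $L$, so $\chi=0$.

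By compactness, there is $D$, independent of $R$, such that every ball of radius $D$ in $N$ contains a point $y$ for which $\zeta$ lies in the required neighbourhood for some $\kappa$. The admissible $y$ range over a ball of radius proportional to $R$. We choose at least $cR^d$ of them with mutual distance at least $3$. This gives (i).

Finally, suppose that $A$ is real. Then $N=i\mathbb R^d$, and $\operatorname{Re}x_0$ is determined by $\operatorname{span}\sigma$. Only finitely many such spans occur, whatever the choice of $\Sigma$. Thus $\operatorname{Log}g/\log R$ is bounded independently of $H$. Multiplying the bounds for $(\xi,w)$ by $g$ gives (iii), with constants absorbed by taking $R$ large. ∎

## 3. Exponential points on overdetermined varieties

In this section, we bound the number of multiplicative parts of exponential points on varieties of too small dimension. The result does not involve linear systems.

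**Definition 3.1.** A variety $Z\subseteq G^n$ with $n\ge1$ is *overdetermined* if $\delta_Z(\Lambda)>\delta_Z(\mathbb Q^n)$ for every proper subspace $\Lambda$, including $0$. Equivalently, the generic fibre of $\pi_\Lambda|_Z$ has dimension less than $n-\dim\Lambda$ for every such $\Lambda$.

**3.2.** We use two published results. The first is Kirby's uniform version [Ki, Theorem 4.3] of Ax's theorem [Ax].

*(AS) For an algebraic family of closed subsets of $G^r$ of dimension at most $r$, there is a finite set of nonzero characters with the following property. If a nonconstant holomorphic germ $t\mapsto(\ell(t),e^{\ell(t)})$ lies in a member of the family, then $\langle\chi,\ell\rangle$ is constant for one of these characters $\chi$.*

The second is the Main Lemma of Pila and Wilkie [PW]. We apply it in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$, which has analytic cell decomposition [DM].

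*(PW) Let $e<r$ and $\varepsilon>0$. There is $D=D(e,r,\varepsilon)$ such that, for every definable family of subsets of $\mathbb R^r$ of dimension at most $e$, the integer points of norm at most $T$ in any member lie on $O(T^\varepsilon)$ hypersurfaces of degree at most $D$. The implied constant is uniform in the family.*

It will be important that $D$ does not depend on the family.

**Lemma 3.3.** *Let $Z$ be overdetermined and let $D\ge1$. There is a dense open subset $Z^\circ\subseteq Z$ with the following property. If $(z(t),e^{\ell(t)})$ is a holomorphic germ in $Z^\circ$, and $z-\ell$ takes its values in an algebraic curve of degree at most $D$, then $\ell$ is constant.*

*Proof.* For a subspace $\Lambda$, let $Z_\Lambda\subseteq Z$ be the dense open subset where the fibres of $\pi_\Lambda$ have their generic dimension. We construct finite sets $\mathcal L_j$ of $j$-dimensional subspaces, starting with $\mathcal L_0=\{0\}$.

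Let $\Lambda\in\mathcal L_j$ with $j<n$. Consider a germ in $Z_\Lambda$ for which $\ell$ is nonconstant, $\ell^\Lambda=c$ is constant, and $z-\ell$ lies in a curve $\Gamma$ of degree at most $D$. Then $(\ell,e^\ell)$ lies in
$$\{(z-\gamma,w)\mid\gamma\in\Gamma,\ (z,w)\in Z_\Lambda,\ z^\Lambda=c+\gamma^\Lambda,\ w^\Lambda=e^c\}.$$
For fixed $\gamma$, the pair $(z,w)$ lies in one fibre of $\pi_\Lambda$. So this set has dimension at most $1+(n-j-1)=n-j$.

As $\Gamma$ and $c$ vary, these sets form a constructible family. Choose integral coordinates in which $\Lambda$ is spanned by the first $j$ characters, and project to the other $n-j$ factors. By (AS), $\ell^{\Lambda'}$ is constant for one of finitely many subspaces $\Lambda'\supset\Lambda$ of dimension $j+1$. Let $\mathcal L_{j+1}$ consist of all subspaces obtained in this way.

Let $Z^\circ$ be the intersection of the $Z_\Lambda$ for $\Lambda\in\mathcal L_0\cup\dots\cup\mathcal L_{n-1}$. For a germ in $Z^\circ$ with nonconstant $\ell$, the argument can be repeated until $\Lambda=\mathbb Q^n$, which is a contradiction. ∎

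The next lemma is the usual covering by blocks. We include the argument to keep track of the degree.

**Lemma 3.4.** *For $n\geq1$ and $\varepsilon>0$, there is $D$ with the following property. Let $P\subseteq\mathbb R^n$ vary in a definable family. The integer points of $P$ of norm at most $T$ are covered by $O(T^\varepsilon)$ connected real analytic manifolds $B\subseteq P$. Each $B$ lies in a complex algebraic set of dimension $\dim B$, defined by equations of degree at most $D$.*

*Proof.* We use induction on a bound $e$ for $\dim P$. The case $e=0$ follows from uniform finiteness.

If $e<n$, apply (PW), with a smaller exponent, to each coordinate projection of $P$ to $\mathbb R^{e+1}$. Choose one hypersurface for each projection and intersect the corresponding cylinders. This covers the integer points by $O(T^{\varepsilon/2})$ algebraic sets $K$ of complex dimension at most $e$. If $e=n$, take $K=\mathbb C^n$.

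The sets $P\cap K$ form a definable family, so each is a union of boundedly many analytic cells. Keep the cells of dimension $e$, and apply the induction hypothesis with exponent $\varepsilon/2$ to the others. All degrees depend only on $n$ and $\varepsilon$. ∎

**Theorem 3.5.** *Let $Z\subseteq G^n$ be overdetermined and let $\varepsilon>0$. There is a dense open subset $Z^\circ\subseteq Z$ such that $w$ takes only $O(T^\varepsilon)$ values on the exponential points of $Z^\circ$ with $|z|\le T$.*

*Proof.* Take $D$ from Lemma 3.4, and take $Z^\circ$ from Lemma 3.3 for the degree $D^n$. The set
$$P:=\{(k,z,w)\in\mathbb R^n\times Z^\circ\mid w=e^{z-2\pi ik},\ |\operatorname{Im}z_j-2\pi k_j|\le\pi\text{ for all }j\}$$
is definable. Every exponential point under consideration occurs in $P$ with $k\in\mathbb Z^n$ and $|k|=O(T)$.

For fixed $k$, Lemma 3.3 shows that the analytic subset $\{w=e^{z-2\pi ik}\}$ of $Z^\circ$ contains no nonconstant germ. It is therefore discrete, and the fibres of $P\to\mathbb R^n$ are finite by o-minimality. Hence $P$ is a finite union of graphs of analytic maps $k\mapsto(z(k),w(k))$ on cells. Apply Lemma 3.4 to these cells. It remains to show that $w$ is constant on each resulting manifold $B$.

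Suppose not. Let $e=\dim B$, and let $K\supseteq B$ be the algebraic set from Lemma 3.4. The real points of $\operatorname{Sing}K$ form a set of dimension less than $e$. So there is a point of $B$ at which $K$ is smooth and $dw\ne0$.

Cut transversally through this point by a real affine subspace of codimension $e-1$, chosen so that $w$ is nonconstant on the resulting arc. This arc lies in an algebraic curve of degree at most $D^n$. After complexifying its parameter, we get a germ in $Z^\circ$ with $\ell=z-2\pi ik$ nonconstant. This contradicts Lemma 3.3. ∎

## 4. Zariski density

In this section, we prove Theorem 0.1 and Corollary 0.2. A relation involving the new exponentials forces some of the old exponentials to take few values. We will see that this cannot happen on the sets $S_R$.

**4.1.** Let $V$ and $Y$ be as in Theorem 0.1. Let $V'$ be the closure of the projection of $V$ to $Y\times\mathbb C^{n-m}$. It has dimension $m$. Comparing dimensions gives
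$$V=V'\times(\mathbb C^\times)^{n-m}.$$
Hence every exponential point of $Y$ in the image of $V'$ lifts to an exponential point of $V$.

We regard $M:=\mathbb Q^m$ as a subspace of $\mathbb Q^n$. A subspace $\Lambda\subseteq M$ is called *tight* if $\Lambda\ne0$ and $\delta_Y(\Lambda)\le0$.

**Lemma 4.2.** *Let $Z\subset V$ be a proper closed subset and let $\varepsilon>0$. There are a proper closed subset $H\subset Y$ and tight subspaces $\Lambda_1,\dots,\Lambda_s$ with the following property. The exponential points of $Z$ with $|z|\le T$ which do not lie over $H$ can be divided into $s$ classes, such that $w^{\Lambda_i}$ takes $O(T^\varepsilon)$ values on the $i$-th class.*

*Proof.* By noetherian induction, it suffices to treat a dense open subset of an irreducible $Z$. If $Z$ does not dominate $Y$, we include the closure of its image in $H$. Otherwise $Z$ dominates $V'$. Since $V$ is free, no $\langle\chi,z\rangle$ with $\chi\ne0$ is then constant on $Z$.

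Choose $\Lambda$ of least dimension among the subspaces which minimize $\delta_Z$. Since $\delta_Z(\mathbb Q^n)<0$, we have $\Lambda\ne0$. The closure of $\pi_\Lambda(Z)$ is overdetermined. By Theorem 3.5, $w^\Lambda$ takes $O(T^\varepsilon)$ values on the exponential points with $|z|\le T$ in a dense open subset of $Z$. It remains to show that $\Lambda_0:=\Lambda\cap M$ is tight.

Write $F_\Lambda=\mathbb C(z^\Lambda,w^\Lambda)\subseteq\mathbb C(Z)$, and put
$$t:=\operatorname{trdeg}F_{\Lambda_0}(z^\Lambda)\ge1.$$
The field $F_{\Lambda_0}(z^\Lambda)$ is contained in $F_\Lambda$, and its elements are algebraic over $F_M=\mathbb C(Y)$. Therefore
$$\operatorname{trdeg}F_{\Lambda+M}\le m+\operatorname{trdeg}F_\Lambda-t .$$
Subtracting $\dim(\Lambda+M)$ gives
$$\delta_Z(\Lambda+M)\le\delta_Z(\Lambda)-t+\dim\Lambda_0.$$
By minimality, $t\le\dim\Lambda_0$. Hence $\Lambda_0\ne0$ and $\dim\pi_{\Lambda_0}(Y)\le t\le\dim\Lambda_0$. ∎

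**Lemma 4.3.** *Let $\Lambda$ be tight, and let $S_R$ be as in Proposition 2.3. Uniformly in $\omega$, the number of $x\in S_R$ with $(e^{Ax+b})^\Lambda=\omega$ is $O(R^{d-1})$.*

*Proof.* Let $r=\dim\Lambda$, and let $e$ be the rank of the affine map $x\mapsto z^\Lambda$. We have $e\ge1$ by freeness. The values $z^\Lambda$ in question have norm $O(R)$ and lie in one coset of $2\pi i\mathbb Z^r$. We first show that there are $O(R^{e-1})$ of them.

If $e<r$, then the image of $L$ in $\mathbb C^r$ is not defined over $\mathbb Q$, again by freeness. Its intersection with $2\pi i\mathbb Z^r$ therefore has rank at most $e-1$.

If $e=r$, let $Y_\Lambda$ be the closure of $\pi_\Lambda(Y)$. It has dimension $r$, because $\Lambda$ is tight. It cannot contain $\mathbb C^r\times\{\omega\}$, since it would then equal this set and $w^\Lambda$ would be constant on $Y$. So our values lie on a hypersurface of bounded degree. Such a hypersurface contains $O(R^{r-1})$ points of a grid of side $O(R)$.

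Now fix $z^\Lambda$. Then $x$ lies in a translate of a fixed complex subspace of dimension $d-e$. This subspace meets the totally real plane $N$ in real dimension at most $d-e$. By Proposition 2.3(i), there are $O(R^{d-e})$ possible points $x$. Multiplying the two bounds proves the lemma. ∎

**4.4. Proof of Theorem 0.1.** In case (a), choose a nonzero $p\in\mathbb C[x]$ such that all $pz_j$ are integral over $\mathbb C[x]$. In case (b), choose $A$ real, put $p=1$, and choose a nonzero regular function $h$ on $Y$ such that all $hz_j$ are integral over the coordinate ring of $Y$. Let $H_0\subset Y$ be a proper closed subset containing the complement of the image of $V'$. In case (b), we also require it to contain the zeros of $h$.

For any proper closed $H\supseteq H_0$, the points of $S_R$ lift to exponential points of $V$. We claim that these lifts satisfy
$$|z|\le R^{B'}\tag{4.4.1}$$
for large $R$, with $B'$ independent of $H$.

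In case (a), this follows from integrality and $|p(x)|\ge c$. In case (b), consider the points of $Y$ with $|x|,|w_j|^{\pm1}\le s$ and distance at least $1/s$ from the zeros of $h$. The maximum of $1/|h|$ on this compact set is a semialgebraic function of $s$, so it has polynomial growth. Now (4.4.1) follows from Proposition 2.3(iii) and integrality.

Let $Z\subset V$ be a proper closed subset. Apply Lemma 4.2 with $\varepsilon=1/(2B')$, and enlarge the resulting set $H$ to contain $H_0$. Form $S_R$ for this $H$, and choose one lift of each of its points. By (4.4.1) and Lemmas 4.2 and 4.3, the number of lifts lying in $Z$ is
$$O(R^{B'\varepsilon}R^{d-1})=O(R^{d-1/2}).$$
There are at least $cR^d$ lifts in all. Rescaling $R$ by a constant proves the theorem. ∎

**4.5. Proof of Corollary 0.2.** Choose an integer $N\ge1$ and polynomials $\varphi_1,\dots,\varphi_s$ such that
$$f(x)=F\bigl(x,e^{(Ax+b)/N},e^{\varphi_1(x)},\dots,e^{\varphi_s(x)}\bigr).$$
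Here $F$ is a Laurent polynomial over $\mathbb C[x]$. We may take the $\varphi_j$ and the coordinates of $Ax$ to be $\mathbb Q$-linearly independent modulo constants.

Let $Y_N$ be the inverse image of $Y$ under $(z,w)\mapsto(Nz,w^N)$. It is finite étale over $Y$. Hence it is reduced, and each of its components is a free nondegenerate linear system. Over each component, adjoin the additive coordinates $\varphi_j(x)$ and $s$ unconstrained multiplicative coordinates. The resulting variety satisfies Theorem 0.1(a), and its exponential points lie over common zeros of $I$.

It follows that $F$ vanishes on $Y_N\times(\mathbb C^\times)^s$. Since this scheme is reduced, $F$ lies in the ideal generated by the $P(x,w^N)$ with $P$ vanishing on $Y$. Substituting the exponentials gives $f\in I$. ∎

**Remark 4.6.** The condition that no $w^\chi$ is constant on $Y$ enters only in Lemma 4.3. The example at the start of the introduction shows that it cannot be dropped.

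The distinction between (a) and (b) is needed only for (4.4.1). If $L$ is not real and the new exponents depend on $w$, they can be exponentially large on $S_R$. Theorem 3.5 then gives no information, and we leave this case open.

## Appendix A. Tropical varieties and initial degenerations

Here we recall the results from [Te] and [Gu] used above. Signs are chosen so that $\operatorname{Trop}(Y)$ is the limit of the rescaled amoeba $\operatorname{Log}(Y)$.

**A.1.** Let $Y$ be a closed subvariety of dimension $m$ of a torus $\mathbb T$. Then $\operatorname{Trop}(Y)$ is the support of a rational fan of pure dimension $m$. Its maximal cones carry positive integer weights $m_\sigma$ which satisfy the balancing condition.

**A.2.** Let $H\subset Y$ be a proper closed subset. There is a fan $\Sigma$ with support $\operatorname{Trop}(Y)$ such that $\operatorname{Trop}(H)$ is a union of cones and the multiplication map $\mathbb T\times\overline Y\to X_\Sigma$ is flat. Here $X_\Sigma$ is the toric variety of $\Sigma$, and closures are taken in $X_\Sigma$.

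For $\tau\in\Sigma$, let $o_\tau$ be the distinguished point of the corresponding orbit, and let $\mathbb T_\tau$ be its stabilizer. Put
$$Y_\tau:=\{t\in\mathbb T\mid t\,o_\tau\in\overline Y\},\qquad H_\tau:=\{t\in\mathbb T\mid t\,o_\tau\in\overline H\}.$$
Then $Y_\tau$ has pure dimension $m$, we have $\dim H_\tau<m$, and
$$\operatorname{Trop}(Y_\tau)=\bigcup_{\sigma\supseteq\tau}(\sigma+\operatorname{span}\tau).$$

**A.3.** Let $g_j\in\mathbb T_\tau$ with $\operatorname{Log}g_j\in\tau$. Suppose that the distance of $\operatorname{Log}g_j$ from the relative boundary of $\tau$ tends to infinity. Then $g_j\to o_\tau$ in the classical topology.

Consequently, any limit in $\mathbb T$ of points of $g_j^{-1}Y$ lies in $Y_\tau$, and likewise for $H$. Conversely, every point of $Y_\tau$ is a limit of points of $g_j^{-1}Y$. Indeed, these sets are fibres of the flat map
$$\{(t,q)\in\mathbb T\times X_\Sigma\mid tq\in\overline Y\}\to X_\Sigma,$$
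and flat maps of complex spaces are open.
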